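\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tC}{\tilde C}
\newcommand{\tE}{\tilde E}
\newcommand{\tF}{\tilde F}
\newcommand{\tO}{\tilde{\mathcal O}}
\newcommand{\tw}{\tilde\omega}
\newcommand{\cEnd}{\mathcal End\,}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\Mbar}{\overline M}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
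\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{Automorphisms of the moduli space of vector bundles\\ on an arbitrary integral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

A vector bundle on a curve can be pulled back by a symmetry of the curve, dualized, or tensored with a line bundle. Kouvidakis and Pantev \cite{KP} proved that on a smooth complex curve of genus at least three these operations account for all automorphisms of the moduli space of semistable bundles with fixed determinant. In this paper we extend their theorem to curves with arbitrary singularities, to every characteristic, and to genus two in rank at least three. The statement becomes false for one explicit family of rational curves, and we determine exactly when this happens.

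Let $k$ be an algebraically closed field of any characteristic and $C$ an integral projective curve over $k$ of arithmetic genus $g\ge2$. Fix $r\ge2$ and a line bundle $L$ of degree $d$. We write $M=M_C(r,L)$ for the moduli space of stable vector bundles of rank $r$ and determinant $L$, and $\Mbar$ for its reduced closure in the moduli space of semistable torsion-free sheaves. For smooth $C$, the variety $\Mbar$ is the space $\mathcal{SU}(r,L)$ of \cite{KP}.

\begin{defi}
A \emph{standard transformation} from $(C,r,L)$ to $(C',r,L')$ is a triple $(\sigma,\varepsilon,N)$, where $\sigma:C'\to C$ is an isomorphism, $\varepsilon=\pm1$, and $N\in\Pic C'$ satisfies $N^{r}\cong L'\otimes\sigma^*L^{-\varepsilon}$. It acts by
\[
E\longmapsto\sigma^*E^{\varepsilon}\otimes N,\qquad\text{where } E^{1}=E,\quad E^{-1}=E^\vee .
\]
For $r=2$ we have $E^\vee\cong E\otimes L^{-1}$, and we allow only $\varepsilon=1$. The standard transformations from $(C,r,L)$ to itself form a group $\Gamma$. It is an extension of a subgroup of $\Aut(C)\times\{\pm1\}$ by the group of $r$-torsion line bundles.
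\end{defi}

Other proofs of the theorem of \cite{KP} were given by Hwang and Ramanan \cite{HR} (for $g\ge4$) and by Biswas, G\'omez and Mu\~noz \cite{BGM}. For $g\geq 4$ it has been extended to principal bundles \cite{Fr} and to moduli stacks \cite{ABG}. These works concern smooth curves in characteristic zero. Even for such curves, the case $g=2$, $r\ge3$ is listed as open in \cite{Zu}. More is known about the weaker statement that the moduli space determines the curve. For smooth curves with $(g,r)\ne(2,2)$ it is proved in \cite{ABGM} over $\mathbb C$, and in \cite{GGL} in characteristic prime to $2r$ under further hypotheses. For irreducible nodal curves, Basu and Das \cite{BD} proved a Torelli theorem for the space of Gieseker bundles of coprime rank and degree.

\begin{defi}
The curve $C$ is \emph{pinched} if it is obtained from $\PP^1$ by contracting a subscheme $Z$ of length $g+1$ to a point, that is, $\cO_C=k+\cO_{\PP^1}(-Z)$. The triple $(C,r,L)$ is \emph{admissible} unless $(g,r)=(2,2)$, or $C$ is pinched and $r\mid d$.
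\end{defi}

Pinched curves are the rational nearly normal curves of \cite{KM}. Since $g\ge 2$, they are never Gorenstein. Our main theorem is the following.

\begin{theor}\label{t1}
Let $(C,r,L)$ and $(C',r',L')$ be admissible, and let
\[
\Phi:M_C(r,L)\dashrightarrow M_{C'}(r',L')
\]
be an isomorphism, or more generally a birational map which is an isomorphism in codimension one. Then $r=r'$, and $\Phi$ is induced by a unique standard transformation. In particular $C\cong C'$ and $d'\equiv\pm d \pmod r$.
\end{theor}

Conversely, every standard transformation between admissible triples is an isomorphism in codimension one. For automorphism groups we obtain:

\begin{theor}\label{t2}
Assume $(g,r)\ne(2,2)$.
\begin{enumerate}
\item If $C$ is Gorenstein, then $\Gamma\to\Aut(M)$ is an isomorphism.
\item If $C$ is smooth or nodal, then $\Gamma\to\Aut(\Mbar)$ is an isomorphism. Every isomorphism between two such projective moduli spaces is standard.
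\end{enumerate}
\end{theor}

The second part contains the fixed-determinant automorphism theorems and the Torelli theorem of \cite{KP}, together with the injectivity asserted there in a remark. The condition on pinched curves is necessary:

\begin{theor}\label{t3}
If $C$ is pinched and $r\mid d$, then $M$ has infinitely many automorphisms which are not standard. If moreover $Z$ is reduced, then $M$ depends only on $g$ and $r$.
\end{theor}

Thus, for $(g,r)\ne(2,2)$, \emph{all automorphisms of $M$ are standard if and only if $(C,r,L)$ is admissible.} We do not treat the threefolds with $(g,r)=(2,2)$. For a smooth complex curve they are $\PP^3$ and an intersection of two quadrics \cite{NR1,Ne1}. For singularities worse than nodes our results concern $M$, and we make no claim about $\Mbar$.

The proof uses the Hecke curves of Narasimhan and Ramanan \cite{NR2} in place of the Hitchin system. The idea of recovering an automorphism from the tangent directions of these curves is due to Hwang and Ramanan \cite{HR}. The idea of recognizing them by their degree, and the degree formula (\ref{degree}) for smooth $C$, are due to Sun \cite{Su1}. Three further difficulties arise here. A general bundle on a singular curve may have subsheaves of unexpectedly large degree. In low genus the degree does not characterize Hecke curves, and some Hecke curves through a general point leave $M$. Finally, their tangent directions lead at first only to the normalization of $C$. We recover the singularities by showing that certain algebras are constant along Hecke curves on a space of framed bundles.

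Section 1 bounds the subsheaves of a general bundle. Sections 2 and 3 study Hecke curves and their tangent directions. In Section 4 we lift $\Phi$ to the universal flag bundle over the normalization. Section 5 contains the proofs of Theorems \ref{t1} and \ref{t2}, and Section 6 treats varying determinant. Theorem \ref{t3} is proved in the Appendix.

\bigskip
\noindent{\bf Notation and Conventions}
\medskip

\noindent
$\nu:\tC\to C$: the normalization, of genus $\tilde g=g-\delta$. We put $\tO=\nu_*\cO_{\tC}$ and $\tE=\nu^*E$.\\
$\fc\subset\cO=\cO_C$: the conductor; $Z\subset\tC$ is the divisor it defines.\\
$\omega$: the dualizing sheaf of $C$; $\tw=\nu^*\omega/\text{torsion}$.\\
$\fB$: the stack of rank $r$ vector bundles $E$ on $C$ with an isomorphism $\det E\cong L$.\\
$p:C\times\PP^1\to C$: the projection; $\cE(a)$ is the twist of $\cE$ by $\cO_{\PP^1}(a)$.\\
Projective spaces parametrize lines. An open set is \emph{big} if its complement has codimension at least two. \emph{General} means belonging to a suitable dense open set. Primes denote the objects attached to $(C',r',L')$.

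\section{Subsheaves of a general bundle}

\subsection{The moduli space and the conductor}

We recall some standard facts; see \cite{Ne2,Se} for the construction of the moduli spaces. The stack $\fB$ is smooth and irreducible of dimension $(r^2-1)(g-1)$. Its stable locus is a $\mu_r$-gerbe over the smooth variety $M$. A universal bundle exists \'etale locally on $M$, and its endomorphism algebra descends to an Azumaya algebra $\cA$ on $C\times M$. In every characteristic
\[
T_EM=\ker\bigl(\tr:H^1(\cEnd E)\to H^1(\cO)\bigr),\qquad
T_E^*M=H^0(\cEnd E\otimes\omega)/H^0(\omega).
\]

Since $\cHom(\omega,\omega)=\cO$ and $\cHom(\tO,\omega)=\nu_*\omega_{\tC}$, we have $\fc=\nu_*\cHom(\tw,\omega_{\tC})$. Hence $\tw=\omega_{\tC}(Z)$. Also $\deg Z=\delta+\operatorname{length}(\cO/\fc)$, and $C$ is pinched exactly when $\tilde g=0$ and $\fc$ is the ideal of a point. Therefore
\begin{equation}\label{omega}
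\deg\tw\ \left\{
\begin{array}{ll}
\ge2&\text{if }\tilde g\ge1,\\
\ge g&\text{if $\tilde g=0$ and $C$ is not pinched},\\
=g-1&\text{if $C$ is pinched.}
\end{array}\right.
\end{equation}

\subsection{A dimension count}

For a subsheaf $F\subset E$ of rank $\rho$, with $0<\rho<r$, put
\[
s(F)=\rho\,\chi(E)-r\,\chi(F).
\]
Then $s(F)\equiv\rho\deg E\pmod r$, and $E$ is stable if and only if all $s(F)$ are positive. If $F$ is not saturated, its saturation has smaller $s$. Saturated subsheaves $F\subset E$ correspond bijectively to subbundles $\tF\subset\tE$, and we define $s(\tF)$ on $\tC$ by the same formula. For smooth curves the next lemma is the classical count of Lange \cite{La}.

\begin{lem}\label{count}
For saturated $F$ we have $s(F)=s(\tF)+re$ with an integer $e\ge0$. If $C$ is pinched, then $e\le\rho$. The bundles having a saturated subsheaf with given invariants $(\rho,e,s)$ have codimension at least $\rho-s$ in $\fB$. The inequality is strict unless
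\[
\text{\rm(a) } g=2 \text{ and }\rho=r-1,\qquad\text{or}\qquad
\text{\rm(b) } C\text{ is pinched and }\rho=e=1 .
\]
\end{lem}

\begin{proof}
Put $\rho'=r-\rho$, $Q=E/F$ and $\tilde Q=\tE/\tF$. Fix a trivialization of $L/\fc L$. To give $E\in\fB$ with a basis of $E/\fc E$ of determinant one is the same as to give $\tE$, of determinant $\nu^*L$, with such a basis of $\tE|_Z$.

In this basis $\tF|_Z$ is a point of the variety $G$ of free direct summands of rank $\rho$ in $(\tO/\fc)^r$. This variety is covered by charts on which, after a constant change of basis, the map $\tE|_Z\to\tilde Q|_Z$ has matrix $(f\,|\,1)$. Here $f$ is an arbitrary $\rho'\times\rho$ matrix over $\tO/\fc$. Let $e$ be the length of the $\cO$-submodule of $(\tO/\cO)^{\rho'}$ generated by the $\rho$ columns of $f$. Then
\[
\chi(Q)=\chi(\tilde Q)-\rho'\delta+e,\qquad \chi(E)=\chi(\tE)-r\delta,
\]
so $s(F)=s(\tF)+re$. If $C$ is pinched, a maximal ideal kills $\tO/\cO$, and $e\le\rho$.

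Let $\kappa$ be the codimension in $G$ of the locus where this length equals $e$. On that locus the columns span a subspace of dimension at most $e$ in a vector space of dimension $\rho'\delta$. Hence $\kappa\ge(\rho-e)(\rho'\delta-e)$ if $e\le\rho$.

The stack of pairs $(E,\tF)$ with given $\rho$ and $s(\tF)$ is smooth of dimension
\[
\dim\fB+\chi(\cHom(\tF,\tilde Q))=\dim\fB+s(\tF)-\rho\rho'(\tilde g-1).
\]
For fixed $(\tE,\tF)$, the bases form a torsor under $\SL_r(\tO/\fc)$, and this group acts transitively on $G$. So prescribing $e$ is a condition of codimension $\kappa$ on the pairs. The codimension in the lemma is therefore at least $b-s$, where
\[
b=\rho\rho'(\tilde g-1)+re+\kappa .
\]
If $e>\rho$, then $b\ge\rho^2+r>\rho$. If $e\le\rho$, then
\[
b\ \ge\ (\rho-e)\rho'(g-1)+e^2+e\rho'\tilde g\ \ge\ \rho-e+e^2\ \ge\ \rho .
\]
Equality throughout requires either $\rho'(g-1)=1$, which is (a), or $\rho=e=1$ and $\tilde g=\kappa=0$. In the second case a general vector of $(\tO/\cO)^{\rho'}$ generates a simple module. Then one maximal ideal kills $\tO/\cO$, so $C$ is pinched.
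\end{proof}

\emph{From now until the Appendix all triples are admissible.} Note that $(C,r,L^{-1})$ is admissible whenever $(C,r,L)$ is.

\begin{prop}\label{general}
The stable locus is big in $\fB$. For general $E$ the following hold.
\begin{enumerate}
\item Every subsheaf $F$ of rank $\rho$, $0<\rho<r$, satisfies $s(F)\ge\rho$. If equality holds, then $F$ is saturated and of type {\rm(a)} or {\rm(b)}.
\item If $r=2$ and $s(F)=1$, then $E/F$ contains no $\tO$-module of colength one.
\end{enumerate}
\end{prop}

\begin{proof}
Over a quasi-compact open subset of $\fB$, only finitely many triples $(\rho,e,s)$ with $s\le r$ occur. So (1) follows from Lemma \ref{count}. A locus with $s\le0$ has positive codimension, and can have codimension one only if $s=0$, $\rho=1$, and (a) or (b) holds. Then $r\mid d$, and both cases are excluded by admissibility.

In (2) we have $g\ge3$, so $F$ is of type (b). In the notation above, $Q/\fc Q$ is the plane spanned by $1$ and $f$ in $\tO/\fc$. An $\tO$-module of colength one in $Q$ gives a nonzero ideal of $\tO/\fc$ inside this plane. The algebra $\tO/\fc$ has dimension $g+1\ge4$ and only finitely many minimal ideals. Hence $f$ lies in a proper closed subset. This raises the bound $b-s=0$ to at least $1$.
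\end{proof}

In particular $M$ is nonempty, and $E\mapsto E^\vee$ is an isomorphism in codimension one.

\section{Hecke curves}

\subsection{The Hecke families}

Let $X\to\tC\times M$ be the bundle whose fibre over $(x,E)$ consists of the lines spanned by nilpotent elements $n\in\End(\tE_x)$ of rank one. Equivalently, it consists of the flags $l\subset h\subset\tE_x$, where $l=\operatorname{im}n$ is a line and $h=\ker n$ is a hyperplane. We write $\pi:X\to\tC$ for the projection, $X_E$ for the fibre over $E\in M$, and $X^{\rm sm}$ for the part over the smooth locus of $C$. The variety $X_E$ is smooth and projective of dimension $2r-2$.

Let $x\in C$ be a smooth point with local parameter $z$, and let $(l,h)$ be a flag in $E_x$. Let $E_-\subset E$ consist of the sections with value in $h$ at $x$. Let $E_+\subset E(x)$ consist of those with polar part in $l/z$. Then $E_+/E_-\cong k_x^{\oplus 2}$. The bundles strictly between $E_-$ and $E_+$ form the \emph{Hecke family} $\cE$ on $C\times\PP^1$ with \emph{centre} $x$. Its determinant is $p^*L$, and there is an exact sequence
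\begin{equation}\label{hecke}
0\to p^*E_-\to\cE\to\cO_{x\times\PP^1}(-1)\to0 .
\end{equation}
In an affine coordinate $t$, the family is given near $x$ by $E_t=(1+tn/z)E$. It is constant away from $x$, and
\[
\cE|_{x\times\PP^1}\cong\cO(1)\oplus\cO^{r-2}\oplus\cO(-1).
\]
The Harder--Narasimhan filtration of this bundle induces the flag $(l,h)$ at $t=0$.

If all $E_t$ are stable, we call the morphism $\PP^1\to M$, taken up to reparametrization, a \emph{Hecke curve}. We have just seen that a Hecke curve with a marked point determines $(x,E,l,h)\in X$. Moving the marked point lifts the curve to $X$.

\begin{lem}\label{avoid}
If $U\subset M$ is big, the Hecke family of a general point of $X$ lies in $U$.
\end{lem}

\begin{proof}
The stack of all $(x,E,l,h)$, with $x$ smooth and $E\in\fB$, is smooth over $\fB$. It is also a $\PP^1$-bundle over the stack of triples $(x,E_-,E_+)$. The locus $E\notin U$ has codimension at least two by Proposition \ref{general}, so it misses a general fibre.
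\end{proof}

Let $D\subset C$ be a nonempty finite subscheme with ideal $I$, and trivialize $L|_D$. Let $M_D$ be the variety of stable $E\in\fB$ equipped with a basis of $E|_D$ of determinant one. It is smooth and irreducible, with tangent space $H^1(I\cdot\mathfrak{sl}(E))$. A Hecke curve with centre outside $D$ lifts to $M_D$ by keeping the basis constant.

\begin{lem}\label{constant}
At every point of $M_D$, the tangent vectors of the Hecke families belonging to any dense set of $(x,l,h)$ span the tangent space. A rational map from $M_D$ to a variety which is constant along general Hecke curves is constant. Both statements also hold for $M$.
\end{lem}

\begin{proof}
By duality a cotangent vector is a homomorphism $\theta:I\cdot\mathfrak{sl}(E)\to\omega$. Its value on the tangent vector of a Hecke family is $\pm\operatorname{Res}_x\theta(n/z)$. Nilpotent matrices of rank one span $\mathfrak{sl}_r$ in every characteristic. If all these values vanish, then $\theta$ vanishes at a general point of $C$, and so $\theta=0$.

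Consequently a rational function $f$ which is constant along general Hecke curves satisfies $df=0$. In characteristic zero $f$ is constant. In characteristic $\ell>0$ it is an $\ell$-th power, and its root has the same property. It is then an $\ell^m$-th power for all $m$, hence constant. The statements for $M$ follow because $M_D\to M$ is surjective on points and on tangent spaces.
\end{proof}

\subsection{The degree of a rational curve}

By Tsen's theorem a morphism $\gamma:\PP^1\to M$ comes from a vector bundle $\cE$ on $C\times\PP^1$, unique up to a twist $\cE(a)$. Since $H^2(\PP^1,\cO)=0$, such a bundle also exists for a family of morphisms, \'etale locally on the base.

Let $\cE$ be any vector bundle of rank $r$ on $C\times\PP^1$. Write $E$ for its restriction to $C\times0$, and $a$ for its degree on the fibres of $p$. Put
\[
\Delta(\cE)=\tfrac12\,c_2(\cEnd\tilde\cE),
\]
where $\tilde\cE$ is the pull-back to $\tC\times\PP^1$. Riemann--Roch on this smooth surface, combined with the sequence $0\to\cO\to\tO\to\tO/\cO\to0$, gives $\chi(\cE(-1))=\operatorname{ch}_2(\tilde\cE)+(1-g)a$. Applying this to $\cE$ and to $\cEnd\cE$, we find
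\[
\Delta(\cE)=a\,\chi(E)-r\,\chi(\cE(-1))=-\tfrac12\,\chi\bigl((\cEnd\cE)(-1)\bigr).
\]
If $\cE$ defines $\gamma:\PP^1\to M$, the last expression shows that $\deg\gamma^*T_M=2\Delta(\cE)$.

Write the restriction of $\cE$ to the generic fibre of $p$ as $\bigoplus_{i=1}^m\cO(a_i)^{r_i}$, with $a_1>\dots>a_m$. Extend its Harder--Narasimhan filtration to saturated subsheaves $\cF_1\subset\dots\subset\cF_m=\cE$. The quotients $\cG_i=\cF_i/\cF_{i-1}$ are torsion-free, hence flat over $\PP^1$. Thus $F_i=\cF_i|_{C\times0}$ is a subsheaf of $E$.

The sheaf $p_*\cG_i(-a_i-1)$ is torsion-free and generically zero, so it vanishes. The sheaf $R^1p_*\cG_i(-a_i-1)$ has finite length $c_i$. Hence $\chi(\cG_i(-1))=a_i\chi(F_i/F_{i-1})-c_i$. Summation by parts gives, with $c=\sum c_i$,
\begin{equation}\label{degree}
\Delta(\cE)=rc+\sum_{i<m}(a_i-a_{i+1})\,s(F_i).
\end{equation}
This computation is valid on an integral curve of any genus.

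\begin{lem}\label{types}
If $c=0$, then $\cG_i\cong(p^*Q_i)(a_i)$ for torsion-free sheaves $Q_i$ on $C$. The bundle $\cE$ is a twist of a Hecke family if and only if $m=c=1$. In particular Hecke curves have $\Delta=r$.
\end{lem}

\begin{proof}
For any coherent $\cG$, the resolution of the diagonal of $\PP^1$ gives an exact triangle
\[
\bigl(p^*Rp_*\cG(-1)\bigr)(-1)\to p^*Rp_*\cG\to\cG .
\]
This proves the first claim. By (\ref{hecke}), a Hecke family has $m=c=1$.

Conversely, suppose $m=c=1$ and $a_1=0$. Then $Rp_*\cE(-1)=k_x[-1]$ for some $x\in C$. This complex is perfect, so $x$ is a smooth point. The triangle gives a surjection $\cO_{x\times\PP^1}(-1)\to p^*R^1p_*\cE$, which forces $R^1p_*\cE=0$. We obtain (\ref{hecke}) with the vector bundle $E_-=p_*\cE$. Each $E_t$ is torsion-free, so $\cE/p^*E_-$ is a line subbundle of degree $-1$ of $E_-(x)|_x\otimes\cO_{\PP^1}$. It spans a plane $E_+/E_-$, and $\cE$ is the corresponding Hecke family.
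\end{proof}

\begin{lem}\label{families}
In a family of pointed rational curves in $M$ with $\Delta=r$, parametrized by a variety $S$, the Hecke curves form an open set $S^\circ$. The map $S^\circ\to X$ which they define is a morphism.
\end{lem}

\begin{proof}
Work \'etale locally on $S$, with a bundle $\cE$ on $C\times\PP^1\times S$. By (\ref{degree}) and Lemma \ref{types}, the set $S^\circ$ is defined by the open condition $m=1$. Over $S^\circ$, twist so that $a_1=0$. The complex $Rp_*\cE(-1)$ is then locally given by a square matrix. On each $C\times s$ its determinant has a single simple zero, at the centre. So the centre is a morphism $S^\circ\to C$. Over the graph of this morphism $\cE$ has constant splitting type. As $S$ is reduced, the Harder--Narasimhan filtration there consists of subbundles. Restricting it to the marked section gives the morphism to $X$.
\end{proof}

\section{The tangent map}

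Let $H$ be the line bundle $\cHom(\tE/h,l)^{-1}\otimes\pi^*\tw$ on $X$. On a fibre of $X_E\to\tC$, embedded in $\PP^{r-1}\times(\PP^{r-1})^\vee$, it is $\cO(1,1)$. The rule $\theta\mapsto\tr(n\theta)$ maps $T_E^*M$ to $H^0(X_E,H)$. By the residue formula in the proof of Lemma \ref{constant}, the resulting map
\[
\tau_E:X_E\dashrightarrow\PP(T_EM)
\]
sends a pointed Hecke curve to its tangent direction.

\subsection{Absence of base points}

\begin{prop}\label{bpf}
For general $E$, the sections from $T_E^*M$ generate $H$ on all of $X_E$.
\end{prop}

\begin{proof}
We assume that both $E$ and $E^\vee$ satisfy Proposition \ref{general}. Suppose that $(\tilde x,n)$ is a base point, and put $x=\nu(\tilde x)$. Extend $n$ to a constant matrix in a basis of $E$ near $x$.

Let $\omega_0$ be the kernel of the surjection $\omega\to\tw|_{\tilde x}$. By duality, $\cO_1=\cHom(\omega_0,\omega)$ contains $\cO$ with colength one. Thus $\cO_1=\cO+kf$ near $x$, with $\fm_xf\subset\cO$. We claim that $H^0(\cO_1)=k$. If $x$ is smooth, this holds because $\cO_1=\cO(x)$ and $C\not\cong\PP^1$. If $x$ is singular, then $\fm_x$ is not invertible, so $\fm_xf\subset\fm_x$. Then $f$ is integral over $\cO$, and $\cO_1\subset\tO$.

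Let $\mathcal K\subset\cEnd E\otimes\omega$ be the subsheaf of colength one defined at $x$ by $\tr(n\theta)\in\omega_0$. By assumption it contains all global sections, so $h^1(\mathcal K)=h^1(\cEnd E\otimes\omega)+1$. By duality, $\cHom(\mathcal K,\omega)$ has a global section $\varphi$ which does not lie in $\cEnd E$. This sheaf contains $\cEnd E$ with colength one, and the quotient is generated by $fn$. After scaling, $\varphi$ is therefore a rational endomorphism of $E$, regular away from $x$, such that $\varphi-fn$ is regular at $x$.

Since $n$ has rank one, the coefficients of the characteristic polynomial of $\varphi$ are sections of $\cO_1$. They are thus constant. Subtracting an eigenvalue, we may assume that $\varphi$ is nonzero of rank less than $r$. It maps the subsheaf $E_0=\ker(E\to E_x/\ker n)$, of colength one, into $E$. Let $F$ and $K$ be the image and the kernel of $\varphi:E_0\to E$. Their ranks add up to $r$, and $\chi(F)+\chi(K)=\chi(E)-1$. Hence
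\[
s(F)+s(K)=r .
\]
So both attain equality in Proposition \ref{general}(1). They cannot both be of type (a), since $(g,r)\ne(2,2)$. One of them therefore has rank one and $s=1$, which gives $d\equiv1\pmod r$. The transpose of $n$ is a base point for $E^\vee$, so also $-d\equiv1\pmod r$. Thus $r=2$.

Now $F$ and $K$ are both saturated of type (b), and $s(\tF)=s(\tilde K)=-1$. Hence $\tF=\tilde K$ is the destabilizing subbundle of $\tE$, and $F=K$. As $e=1$, the colength of $F$ in $\nu_*\tF$ is $\delta+1=\deg Z$. Since $F\supset\fc\tF$, we get $F=\fc\tF$. Thus $E_0/F\cong F$ is an $\tO$-module of colength one in $E/F$. This contradicts Proposition \ref{general}(2).
\end{proof}

\subsection{Curves of small degree}

\begin{prop}\label{small}
Let $E$ be general.
\begin{enumerate}
\item The curves contracted by $\tau_E$ lie in a closed set of codimension at least two.
\item There is a proper closed set $B_E\subset X_E$ such that every rational curve in $X_E$ which dominates $\tC$ and is not contained in $B_E$ has $H$-degree at least $g$.
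\end{enumerate}
\end{prop}

\begin{proof}
The stack $\fB$ contains a direct sum $E_1$ of line bundles whose degrees differ by at most one. If $\tilde g\ge1$, then $\cEnd\tE_1\otimes\tw$ is a sum of ample line bundles by (\ref{omega}). So $H$ is ample on the flag bundle of $\tE_1$, and hence on $X_E$ for general $E$. This gives (1), and (2) is vacuous.

Let $\tilde g=0$. By semicontinuity from $E_1$, a twist of $\tE$ is $\cO(1)^a\oplus\cO^{r-a}$ with $0\le a<r$, and we replace $\tE$ by this twist. Here $a=0$ exactly when $r\mid d$. The $H$-degree of a curve of degree $m>0$ over $\tC$ is
\[
(m-\deg l)+\deg(\tE/h)+m(\deg\tw-1).
\]
All three terms are nonnegative. The first vanishes only if $l\subset\cO(1)^a$ along the curve. The second vanishes only if $h\supset\cO(1)^a$ along the curve.

If $a=0$, the first term is positive. Moreover $C$ is not pinched, so $\deg\tw\ge g$. The degree is then at least $g$, and both claims follow.

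If $a>0$, let $B_E$ be the union of the two loci $l\subset\cO(1)^a$ and $h\supset\cO(1)^a$. A curve not in $B_E$ has degree at least $2+(g-2)$, which proves (2). A contracted curve can exist only if $\deg\tw=1$, so that $g=2$ and $r\ge3$. It must lie in the intersection of the two loci, which has codimension $r-1\ge2$.
\end{proof}

\section{The lifting of an isomorphism}

Let $\Phi:U\to U'$ be an isomorphism between big open subsets of $M$ and $M'$.

\subsection{The image of a Hecke curve}

\begin{prop}\label{image}
We have $r=r'$, and $\Phi$ maps some Hecke curve in $U$ to a Hecke curve.
\end{prop}

\begin{proof}
The statement is symmetric, so assume $r\le r'$. By Lemma \ref{avoid} we can choose a Hecke curve in $U$ given by a point of $X_E\setminus B_E$, with $E$, $E'=\Phi(E)$ and $E'^\vee$ all general. Its image is defined by a bundle $\cE'$ on $C'\times\PP^1$ with fibre $E'$ at $0$. Since $\Phi$ preserves tangent bundles, $\Delta(\cE')=r$.

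Apply (\ref{degree}) to $\cE'$. If $c>0$, then $r=r'$ and $m=c=1$, and we are done by Lemma \ref{types}. We assume $c=0$, so that $m\ge2$, and derive a contradiction.

\smallskip
\emph{Step 1: $a_1-a_m=1$.} Apply (\ref{degree}) also to $\cE'^\vee$, which has the same $\Delta$. Its filtration gives subsheaves $F_i^*\subset E'^\vee$ of rank $r'-\operatorname{rk}F_i$. Adding the two formulas and using Proposition \ref{general}, we get
\[
2r\ \ge\ \sum_{i<m}(a_i-a_{i+1})\bigl(s(F_i)+s(F_i^*)\bigr)\ \ge\ (a_1-a_m)\,r' .
\]
Suppose $a_1-a_m\ge2$. Then equality holds throughout. Thus $r=r'$, $s(F_1)=\rho$ and $s(F_1^*)=r-\rho$, where $\rho=\operatorname{rk}F_1\in\{1,r-1\}$. Both values of $s$ are congruent to $\rho d'$ modulo $r$. So $r=2\rho$, and $r=2$. Then $F_1$ is of type (b), and $s(\tF_1)=-1$.

By Lemma \ref{types}, $\cE'$ surjects onto $(p^*Q_2)(a_2)$. Therefore $\tilde\cE'$ surjects onto the line bundle $(p^*\tilde Q_2)(a_2)$, where $\tilde Q_2=\tE'/\tF_1$. The kernel is a line bundle. Formula (\ref{degree}) on $\tC'$ now gives $\Delta(\cE')=(a_1-a_2)s(\tF_1)<0$, which is absurd.

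\smallskip
\emph{Step 2: the image is a line in a space of extensions.} After a twist we have
\[
0\to(p^*F)(1)\to\cE'\to p^*Q\to0,\qquad s(F)=r .
\]
The torsion-free sheaves $F=Rp_*\cE'(-1)$ and $Q=Rp_*\cE'(-2)[1]$ are perfect. By the Auslander--Buchsbaum formula they are locally free. Put $V=\Ext^1(Q,F)$. Riemann--Roch gives
\[
\dim V\ge s(F)+\operatorname{rk}F\cdot\operatorname{rk}Q\cdot(g'-1)\ge r+1 .
\]
The class of $\cE'$ lies in $V\otimes H^0(\cO_{\PP^1}(1))$. It vanishes at no point of $\PP^1$, because the fibres are stable. So the image curve is a line in $\PP(V)$ through the class $v_0$ of $E'$.

\smallskip
\emph{Step 3: there are too many such lines.} The lines through $[v_0]$ form a projective space $P=\PP(V/kv_0)$ of dimension at least $r-1$. Consider those which map into $U'$ and are carried by $\Phi^{-1}$ to Hecke curves. By Lemma \ref{families} they form a nonempty open set $P^\circ$, and they define a morphism $j:P^\circ\to X_E$. Its image is not contained in $B_E$.

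The map $j$ is injective. Indeed, two lines with the same image carry isomorphic families, after a reparametrization fixing $0$. Since $E'$ is simple, we may take the isomorphism to be the identity at $0$. It preserves the first step $(p^*F)(1)$ of the filtration. The automorphisms it induces on $F$ and $Q$ are independent of $t$, so they are the identity. Hence the two extension classes coincide.

The composite $\tau_E\circ j$ is induced by a linear map, namely the differential $V/kv_0\to T_{E'}M'\cong T_EM$. So a general line of $P$ has $H$-degree at most one. By Proposition \ref{small}(2), its image lies in a fibre of $\pi$. Thus $j$ maps $P^\circ$ into a single flag variety in $\PP^{r-1}\times(\PP^{r-1})^\vee$. There $H=\cO(1,1)$, so one of the two projections contracts the general lines of $P$, and is constant on $j(P^\circ)$. Its fibres have dimension $r-2<\dim P$. This contradicts the injectivity of $j$.
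\end{proof}

Comparing the dimensions of $M$ and $M'$, we also get $g=g'$.

\subsection{Extension to the flag bundles}

Call a Hecke curve \emph{good} if it lies in $U$ and its image under $\Phi$ is a Hecke curve. Let $X^\circ\subset X^{\rm sm}|_U$ be the union of the lifts of the good curves, and define $X'^\circ$ in the same way from $\Phi^{-1}$. By Proposition \ref{image} and Lemma \ref{families}, these sets are open and nonempty, and $\Phi$ induces an isomorphism
\[
\Psi:X^\circ\to X'^\circ .
\]
It lies over $\Phi$ and satisfies $\tau'\circ\Psi=\PP(d\Phi)\circ\tau$.

\begin{lem}\label{codim}
The map $\Psi:X|_U\dashrightarrow X'|_{U'}$ is an isomorphism in codimension one.
\end{lem}

\begin{proof}
Let $U_0\subset U$ be a dense open set on which Propositions \ref{bpf} and \ref{small} hold for both $E$ and $\Phi(E)$. The Stein factorization $Y$ of $\tau:X|_{U_0}\to\PP(T_{U_0})$ is the normalization of the image of $\tau$ in the function field of $X$. So $\Psi$ and $d\Phi$ identify $Y$ with the corresponding variety $Y'$. By Proposition \ref{small}(1) and Zariski's main theorem, the maps $X|_{U_0}\to Y$ and $X'|_{\Phi(U_0)}\to Y'$ are isomorphisms in codimension one. This proves the claim over $U_0$.

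The remaining prime divisors of $X|_U$ have the form $X|_W$, with $W\subset U$ a prime divisor. Take the lifted Hecke families through points of $X^{\rm sm}|_W$, and consider the union of their parts over $U$. This set is irreducible and contains $X^{\rm sm}|_W$. By Lemma \ref{constant}, some Hecke family is transverse to $W$, so the set is dense in $X$. One of these lifted families therefore meets $X^\circ$, and then it lies entirely in $X^\circ$. Hence $X^\circ$ meets $X|_W$. The same argument applies to $\Psi^{-1}$.
\end{proof}

\begin{lem}\label{base}
There is an isomorphism $\alpha:\tC\to\tC'$ with $\pi'\circ\Psi=\alpha\circ\pi$.
\end{lem}

\begin{proof}
Fix a general $E$ and a general fibre $T$ of $X_E\to\tC$. If $r\ge3$, consider the general lines in the fibres of the two projections of the flag variety $T$. They have $H$-degree $1$. If $r=2$, consider the curve $T$ itself. It has $H$-degree $2$, and $g\ge3$. In both cases the degree is less than $g$.

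By Lemma \ref{codim} and the homogeneity of $T$, these curves lie in the open set where $\Psi$ is an isomorphism. Their images have the same degree with respect to $H'$, and are not contained in $B'_{\Phi(E)}$. By Proposition \ref{small}(2), they are contracted by $\pi'\circ\Psi$. Hence $\pi'\circ\Psi$ is constant on $T$. It therefore factors through a rational map $\alpha:\tC\times U\dashrightarrow\tC'$. This map is regular on the image of $X^\circ$, because $X\to\tC\times M$ is smooth.

Let $\gamma$ be a good Hecke curve with centre $x$. Along $x\times\gamma$ the map $\alpha$ is regular and constant, its value being the centre of $\Phi\circ\gamma$. By the rigidity lemma, the condition that $\alpha$ be regular and constant along $y\times\gamma$ is open in $(y,\gamma)$. So for general $y\in\tC$, the map $\alpha(y,\cdot)$ is constant along general Hecke curves. By Lemma \ref{constant} it is constant. Thus $\alpha$ is a rational map $\tC\dashrightarrow\tC'$, and $\Psi^{-1}$ provides its inverse.
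\end{proof}

We identify $\tC'$ with $\tC$ by $\alpha$, and $U'$ with $U$ by $\Phi$. Let $\tilde\cA$ and $\tilde\cA'$ be the pull-backs to $\tC\times U$ of the two Azumaya algebras.

\begin{prop}\label{azumaya}
After possibly composing $\Phi$ with dualization and replacing $U$ by a smaller big open set, there is an isomorphism of algebras $\tilde\cA\cong\tilde\cA'$. A good Hecke curve and its image have the same centre.
\end{prop}

\begin{proof}
By Lemmas \ref{codim} and \ref{base}, $\Psi$ is an isomorphism in codimension one between two flag bundles over $\tC\times U$. It therefore identifies their relative anticanonical algebras. The relative anticanonical bundles are relatively ample, so $\Psi$ is an isomorphism.

For $r=2$ the flag bundles are the Severi--Brauer schemes of $\tilde\cA$ and $\tilde\cA'$, and we are done. For $r\ge3$ the nef cone of a fibre has two extremal rays, given by $(l,h)\mapsto l$ and $(l,h)\mapsto h$. As $\tC\times U$ is connected, $\Psi$ either preserves them everywhere or exchanges them everywhere. Dualization maps Hecke families to Hecke families with the same centre, and exchanges the two rays. So we may assume that $\Psi$ preserves them. It then descends to an isomorphism of the Severi--Brauer schemes of lines, which gives an isomorphism of the algebras. The statement on centres is Lemma \ref{base}.
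\end{proof}

\section{Proof of the main Theorem}

\subsection{Recovering the singularities}

\begin{lem}\label{algebra}
Let $\tilde R$ be a finite-dimensional commutative $k$-algebra and $R\subset\tilde R$ a subalgebra. Let $A\subset\Mat_r(\tilde R)$ be a $k$-subalgebra which spans $\Mat_r(\tilde R)$ over $\tilde R$ and is normalized by $\SL_r(R)$. Then $A\supset\Mat_r(R)$.
\end{lem}

\begin{proof}
Decompose $A$ under the diagonal torus of $\SL_r(k)$. Using signed permutation matrices, we get
\[
A=A_0\oplus\bigoplus_{i\ne j}Je_{ij},
\]
where $A_0$ consists of diagonal matrices and $J\subset\tilde R$ is a subspace. Conjugation by $1+e_{12}$ shows that the difference of the first two diagonal entries of an element of $A_0$ lies in $J$. For $u,v\in J$ we have $uv\,e_{11}=(ue_{12})(ve_{21})\in A_0$, so $uv\in J$.

The space $J$ generates the unit ideal of $\tilde R$. As $k$ is infinite, $J$ contains a unit $u$. Since $1$ is a polynomial in $u$ without constant term, $1\in J$. Hence $\Mat_r(k)\subset A$. Finally, for $f\in R$ we have $(1+fe_{21})e_{11}(1-fe_{21})=e_{11}+fe_{21}$. So $fe_{21}\in A$.
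\end{proof}

\begin{prop}\label{descent}
In the situation of Proposition \ref{azumaya}, the identification of the normalizations descends to an isomorphism $C\cong C'$. The isomorphism $\tilde\cA\cong\tilde\cA'$ descends to an isomorphism $\cA\cong\cA'$ on $C\times U$.
\end{prop}

\begin{proof}
Choose a nonzero effective divisor $\tilde D\subset\tC$ containing both conductor divisors. Its ideal defines finite subschemes $D\subset C$ and $D'\subset C'$. Their coordinate rings $R$ and $R'$ are subalgebras of the coordinate ring $\tilde R$ of $\tilde D$. The curve $C$ is obtained from $\tC$ by gluing along $\tilde D\to D$, and $\cA$ consists of the sections of $\tilde\cA$ whose restriction to $\tilde D$ lies in $\cA|_D$. The same holds for $C'$ and $\cA'$. So it suffices to show that, for every $E\in U$ with $E'=\Phi(E)$, the subalgebras
\[
\End(E|_D),\ \End(E'|_{D'})\ \subset\ \End(\tE|_{\tilde D})
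\]
coincide. Taking centres then gives $R=R'$.

A point of $M_D$ over $E$ identifies $\End(\tE|_{\tilde D})$ with $\Mat_r(\tilde R)$, and $\End(E|_D)$ with $\Mat_r(R)$. The algebra $\End(E'|_{D'})$ becomes a subalgebra $A\subset\Mat_r(\tilde R)$ which spans it over $\tilde R$. These subalgebras form a subbundle of a trivial bundle on $M_D|_U$, so they define a morphism to a Grassmannian.

Consider the lift to $M_D$ of a good Hecke curve with centre outside $\tilde D$. The image Hecke family has the same centre, so it is constant on $D'$. The subbundle is therefore trivial along this curve. A trivial subbundle of a trivial bundle on $\PP^1$ is constant. By Lemma \ref{constant}, $A$ is the same at all points of $M_D|_U$.

Changing the basis of $E|_D$ now shows that $\SL_r(R)$ normalizes $A$. Lemma \ref{algebra} gives $\End(E|_D)\subset\End(E'|_{D'})$. The opposite inclusion follows by symmetry.
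\end{proof}

\subsection{The conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Propositions \ref{azumaya} and \ref{descent}, after composing $\Phi$ with a pull-back and possibly with dualization, we may assume that $C=C'$ and $\cA\cong\cA'$. Let $\cE$ and $\cE'$ be \'etale-local universal bundles. Then $\mathcal N=\cHom_{\cA}(\cE,\cE')$ is a line bundle and $\cE'\cong\cE\otimes\mathcal N$. Other choices change $\mathcal N$ by a line bundle from the base, so $\mathcal N$ defines a morphism $U\to\Pic C$.

The group $\Pic^0C$ is an extension of an abelian variety by an affine group, so it receives no nonconstant morphism from $\PP^1$. By Lemmas \ref{avoid} and \ref{constant}, the morphism $U\to\Pic C$ is constant. Hence $\Phi(E)=E\otimes N$ for a fixed $N$, and the original map is standard.

For uniqueness, suppose that $(\sigma,\varepsilon,N)\in\Gamma$ acts as the identity. It maps Hecke curves with centre $x$ to Hecke curves with centre $\sigma^{-1}(x)$, so $\sigma=\mathrm{id}$. Take a general $E$ and an isomorphism $u:E^\varepsilon\otimes N\to E$. Recall that a pointed Hecke curve determines its flag.

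If $\varepsilon=-1$, then $r\ge3$, and $u_x$ maps $(h^\perp,l^\perp)$ to $(l,h)$ for general $(x,l,h)$. This is impossible, since $h$ does not determine $l$. So $\varepsilon=1$, and $u_x$ fixes a general flag for general $x$. Thus the nowhere vanishing section $u$ of $\cEnd E\otimes N^{-1}$ is scalar, and $N$ is trivial.
\end{proof}

\subsection{The projective moduli spaces}

The closure $\Mbar$ for nodal curves is studied in \cite{Su2,Bh}. We need only the following estimate, which we prove in order to have it in every characteristic.

\begin{lem}\label{boundary}
If $C$ is smooth or nodal and $(g,r)\ne(2,2)$, then $M$ is big in $\Mbar$.
\end{lem}

\begin{proof}
Let $F$ be the polystable sheaf representing a point of $\Mbar$. In the semistable part of the Quot scheme, the closure of the locus lying over $M$ is invariant, so it contains the closed orbit of $F$. Thus $F$ is the special fibre of a flat family $\cF$ over a discrete valuation ring, whose generic fibre is a bundle with determinant $L$. Rescale the isomorphism $\det\cF\cong L$ on the generic fibre so that it extends to an isomorphism away from the nodes of the special fibre. The total space is Cohen--Macaulay, so it extends further to a homomorphism $\bigwedge^r\cF\to L$. We obtain a map $\bigwedge^rF\to L$ which is an isomorphism away from the nodes.

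Let $S$ be the set of nodes at which $F$ is not free. Let $C_S$ be the normalization of $C$ at $S$, and $F_S$ the pull-back of $F$ modulo torsion. Then $\det F_S$ differs from the pull-back of $L$ by an effective divisor supported over $S$. For given local types of $F$ there are only finitely many possibilities for $\det F_S$.

Write $F=\bigoplus_{j=1}^mF_j$, with $F_j$ stable of rank $r_j$ and of local type $\cO^{r_j-a_{xj}}\oplus\fm_x^{\oplus a_{xj}}$ at the node $x$. Such an $F_j$ is given by a bundle on $\tC$ together with, at each node, quotients of dimension $r_j-a_{xj}$ of the two fibres and an isomorphism between them. It therefore depends on $r_j^2(g-1)+1-\sum_xa_{xj}^2$ parameters. Tensoring by $\Pic^0C$ moves $\det F_S$ transitively through a component of $\Pic C_S$. So fixing $\det F_S$ imposes $g-|S|$ conditions. The codimension of our stratum in $\Mbar$ is thus at least
\[
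2(g-1)\sum_{i<j}r_ir_j-(m-1)+\sum_{x\in S}\Bigl(\sum_ja_{xj}^2-1\Bigr).
\]
This is at least $3$ if $m\ge2$ or if some $a_{xj}\ge2$. In the remaining case $F$ is stable with all $a_{x1}\le1$. Then $\bigwedge^rF$ modulo torsion has degree $d$ and is not free at any point of $S$. It injects into $L$, so it equals $L$. Hence $S$ is empty and $F\in M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
A Gorenstein curve has $\deg Z=2\delta$, so it is not pinched. On such a curve $\cHom(-,\cO)$ is an exact duality on torsion-free sheaves, which changes the sign of the degree and commutes with base change in flat families. So standard transformations are biregular on $M$ and on $\Mbar$. Part (1) now follows from Theorem \ref{t1}. By Lemma \ref{boundary}, an isomorphism $\Mbar\to\Mbar'$ as in (2) restricts to an isomorphism between big open subsets of $M$ and $M'$. Theorem \ref{t1} applies again.
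\end{proof}

\section{Varying the determinant}

Let $\cU^s_C(r,d)$ be the moduli space of stable vector bundles of rank $r$ and degree $d$. For smooth $C$, let $\cU_C(r,d)$ be the projective moduli space of semistable ones. Admissibility depends only on $(C,r,d)$, and we continue to assume it.

\begin{cor}
Every isomorphism $\cU^s_C(r,d)\to\cU^s_{C'}(r',d')$ maps each fibre of the determinant onto a fibre by a standard transformation. If $C$ is smooth and $r$ is invertible in $k$, every automorphism $\Phi$ of $\cU_C(r,d)$ has the form
\[
E\longmapsto\sigma^*E^\varepsilon\otimes\phi(\det E),
\]
with $\sigma\in\Aut(C)$, $\varepsilon=\pm1$ and a morphism $\phi:\Pic^dC\to\Pic C$.
\end{cor}

\begin{proof}
As in the proof of Theorem \ref{t1}, every morphism from $M_C(r,L)$ to a Picard scheme of a curve is constant. So in both cases fibres go to fibres, and Theorem \ref{t1} or Theorem \ref{t2} applies to each fibre.

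In the second case, $\Phi$ induces an automorphism $\beta$ of $\Pic^dC$, because the determinant is smooth and surjective on the stable locus. As $L$ varies, the standard transformations from $(C,r,L)$ to $(C,r,\beta(L))$ form a finite \'etale cover of $\Pic^dC$. Those which agree with $\Phi$ form a closed subset, and by uniqueness this subset maps bijectively to $\Pic^dC$. It is therefore a connected component of degree one, that is, a section. This section gives $\sigma$, $\varepsilon$ and $\phi$.
\end{proof}

\appendix
\section{Appendix: The pinched curves}

\begin{proof}[Proof of Theorem \ref{t3}]
After tensoring we may assume $d=0$. If $\tE$ is not trivial, it has a line subbundle of positive degree. By Lemma \ref{count} the corresponding subsheaf of $E$ has $s\le-r+r=0$. So every stable $E$ has trivial $\tE$.

Let $R$ be the coordinate ring of $Z$, and fix $z_0\in Z$. A bundle with trivial $\tE$ consists of the sections of $\cO_{\PP^1}^r$ whose restriction to $Z$ lies in $\gamma\cdot k^r$, for a matrix $\gamma$ in
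\[
K=\{\gamma\in\Mat_r(R):\ \det\gamma=u,\ \gamma(z_0)=1\}.
\]
Here $u\in R^\times$, with $u(z_0)=1$, represents $L$. The matrix $\gamma$ is unique up to conjugation by $\mathrm{GL}_r(k)$, and this description works in families.

We have $s(F)=s(\tF)+re\ge0$. Equality holds exactly when $\tF=V\otimes\cO_{\PP^1}$ for a subspace $V\subset k^r$ such that $\gamma$ preserves $V\otimes R$. So $M=K^{\rm irr}/\mathrm{PGL}_r$, where $K^{\rm irr}$ is the set of $\gamma$ whose coefficients, in a $k$-basis of $R$, generate the algebra $\Mat_r(k)$.

A standard transformation acts on $K$ by pull-back, possibly inverse transposition, multiplication by a unit of $R$, and renormalization at $z_0$. As determinants are fixed, this is a polynomial map of degree bounded in terms of $r$. Hence the standard transforms of a regular invariant function $\varphi$ on $K$ span a finite-dimensional space. It now suffices to find such a $\varphi$, and automorphisms $T_m$ of $K$ commuting with conjugation and preserving $K^{\rm irr}$, such that the functions $T_m^*\varphi$ span an infinite-dimensional space.

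Suppose $Z$ is reduced. Rescaling the values of $\gamma$ identifies $K$ with $\SL_r^g$. Thus $M$ is the variety of irreducible representations in $\SL_r$ of the free group on $g$ generators, whatever the position of the points of $Z$. Let $T_m$ replace $\gamma_2$ by $\gamma_2\gamma_1^m$ and fix the other matrices, and take $\varphi=\tr\gamma_2$. The functions $\tr(\gamma_2\gamma_1^m)$ are linearly independent.

Suppose $Z$ is not reduced, and take for $z_0$ a multiple point. Let $\eta\in R$ generate the minimal ideal supported at $z_0$. The subscheme $\eta=0$ has length $g\ge2$ and contains $z_0$. Choose in it a subscheme of length two containing $z_0$. The restriction of $\gamma$ to this subscheme is described by one matrix $a\in\Mat_r(k)$, a value or a derivative of $\gamma$. As $\gamma$ varies, $a$ runs through all matrices with a given nonzero determinant, or through all matrices with a given trace.

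Put $f=a$ if $\tr a$ vanishes identically, and $f=ra-\tr(a)\cdot1$ otherwise. In every characteristic $f$ is traceless, and it is not nilpotent for general $a$. Let $w$ be a nonconstant coefficient of the characteristic polynomial of $a$, and put
\[
T_m(\gamma)=\gamma+\eta\,w^mf .
\]
This map preserves $a$, the determinant, and the algebra generated by the coefficients. So it is an automorphism of $K$ which preserves $K^{\rm irr}$, and it commutes with conjugation.

Choose a linear form $\lambda$ on $R$ with $\lambda(\eta)=1$. Choose $j\ge1$ such that the coefficient $P_j$ of degree $j$ of the characteristic polynomial does not vanish identically on $f$. Put $\varphi(\gamma)=P_j(\lambda(\gamma))$. Then $T_m^*\varphi=P_j(\lambda(\gamma)+w^mf)$ is a polynomial of degree $j$ in $w^m$, whose coefficients do not depend on $m$. Along a pole of $w$ on a normal completion of $K$, these functions have poles of unbounded order. They therefore span an infinite-dimensional space.
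\end{proof}

\end{document}
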